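# Hilbert–Kunz multiplicity under $\mathfrak m$-adic perturbation: a Lipschitz bound and a criterion for continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a perturbation of order $N$, the Hilbert–Kunz multiplicity of any finitely generated module over a Noetherian local ring of prime characteristic drops by an amount comparable to the drop in Hilbert–Samuel multiplicity, up to an error $C/N$. The constant $C$ is explicit and independent of the characteristic, and the order $1/N$ is optimal. We deduce that, in positive dimension, $f\mapsto e_{HK}(M/fM)$ is continuous at a sequence $f$ if and only if $\dim H_1(f;M)<\dim M/fM$. This removes the reducedness, equidimensionality and $F$-finiteness hypotheses from a theorem of Cox-Steib and proves its converse. We also show that the normalized Hilbert–Kunz function of a Cohen–Macaulay local ring of multiplicity $e$ is within $2e^4/q$ of its limit.

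## 1. Introduction

Let $(R,\mathfrak m)$ be a Noetherian local ring and $J$ an $\mathfrak m$-primary ideal. All modules are finitely generated. For $d\ge\dim M$ put
$$e_d(J,M)=\lim_{n\to\infty}\frac{d!\,\ell(M/J^nM)}{n^d},\qquad h_d(J,M)=\lim_{q\to\infty}\frac{\ell(M/J^{[q]}M)}{q^d}.$$
In the second limit $R$ has prime characteristic $p$ and $q$ runs over powers of $p$. For $d=\dim M$ these are the Hilbert–Samuel multiplicity $e(J,M)$ and the Hilbert–Kunz multiplicity $e_{HK}(J,M)$. We omit $J$ when $J=\mathfrak m$. Koszul homology is denoted by $H_i(f;M)$.

### Previous results

Let $f=f_1,\dots,f_c$ be a sequence in $\mathfrak m$, and consider sequences $g\equiv f \pmod{\mathfrak m^N}$ with $N\gg0$.

Srinivas and Trivedi [ST] showed that the Hilbert–Samuel function can only decrease in passing from $R/(f)$ to $R/(g)$. Ma, Quy and Smirnov [MQS] showed that it is unchanged if $f$ is filter regular. Explicit bounds for $N$ in that case are given in [QT] and [TT].

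Núñez-Betancourt asked whether $f\mapsto e_{HK}(S/(f))$ is continuous on a regular local ring $S$ [PS, Question 1.1]. Polstra and Smirnov [PS] proved continuity at $f$ when $R$ is $F$-finite and Cohen–Macaulay, $f$ is part of a system of parameters, and $\widehat R/(f)$ is reduced. De Stefani and Smirnov [DS] extended this to arbitrary $J$.

The most general result I know of is due to Cox-Steib [CS]. He assumes $\dim H_1(f;R)<\dim R/(f)$ and proves two statements.

* If $R$ contains a field, then $e(J,R/(g))$ is constant near $f$. There is also a version for modules.
* If $R$ is $F$-finite and $\widehat R/(f)$ is equidimensional and generically reduced, then $e_{HK}(J,R/(g))$ is continuous at $f$.

In [CS, §5.2] he asks whether equidimensionality and generic reducedness can be dropped, and whether the condition on $H_1$ is the correct one. All these proofs of Hilbert–Kunz continuity need a nonzero discriminant, so they do not apply even to nonreduced hypersurfaces.

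### New results

Call $M'$ **$N$-close** to $M$ if $M'/\mathfrak m^NM'\cong M/\mathfrak m^NM$.

**Theorem A.** *Let $R$ have characteristic $p$, and let $M$ be a module of dimension $d\ge1$. Suppose that $J$ is generated by $s$ elements and contains $\mathfrak m^a$. Put*
$$C=4ad(s+1)\,e(J,M)^3 .$$
*There is $N_0$ with the following property. If $N\ge N_0$ and $M'$ is $N$-close to $M$, then $\dim M'\le d$, the integer $\delta=e_d(J,M)-e_d(J,M')$ is nonnegative, and*
$$\frac{\delta}{d!}-\frac CN\ \le\ h_d(J,M)-h_d(J,M')\ \le\ \delta+\frac CN .$$

Thus, along any sequence of modules converging $\mathfrak m$-adically to $M$, the numbers $h_d$ converge to $h_d(J,M)$ exactly when the numbers $e_d$ are eventually equal to $e_d(J,M)$.

**Theorem B.** *Let $R$ be any Noetherian local ring, $M$ a module, and $f=f_1,\dots,f_c$ a sequence in $\mathfrak m$ with $d=\dim M/fM\ge1$. The following are equivalent.*

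(a) *$\dim H_1(f;M)<d$.*

(b) *The function $g\mapsto e(J,M/gM)$ is constant in an $\mathfrak m$-adic neighbourhood of $f$.*

*If $R$ has characteristic $p$, they are also equivalent to each of the following.*

(c) *The function $g\mapsto e_{HK}(J,M/gM)$ is continuous at $f$.*

(d) *There is $C$ such that, for all $N\gg0$ and all $g\equiv f\pmod{\mathfrak m^N}$,*
$$|e_{HK}(J,M/fM)-e_{HK}(J,M/gM)|\le C/N .$$

*In* (d) *one can take the constant of Theorem A for $M/fM$.*

This answers the question of Núñez-Betancourt and the two questions of Cox-Steib. The statements in [CS] are uniform over all minimal generating sequences of an ideal. So are ours, because two such sequences differ by an invertible matrix.

In the Cohen–Macaulay case we obtain bounds with no unspecified threshold.

**Theorem C.** *All rings in this statement have characteristic $p$.*

1. *Let $(S,\mathfrak n)$ be regular local, and let $f\ne g$ be nonzero elements of $\mathfrak n$ of order at most $r$. Then*
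$$|e_{HK}(S/(f))-e_{HK}(S/(g))|\le 2r^2\operatorname{fpt}(f-g).$$
2. *Let $(R,\mathfrak m)$ and $(R',\mathfrak m')$ be Cohen–Macaulay local rings of dimension $d\ge1$, and put $e=e(R)$. If $N>e$ and $R/\mathfrak m^N\cong R'/\mathfrak m'^N$, then*
$$|e_{HK}(R)-e_{HK}(R')|\le 4de^4/N.$$
3. *Let $R$ be Cohen–Macaulay local of dimension $d\geq 1$. For every $\mathfrak m$-primary $J$ and every $q$,*
$$\left|\frac{\ell(R/J^{[q]})}{q^d}-e_{HK}(J,R)\right|\le\frac{2\,e(J,R)^4}{q}.$$

Here $\operatorname{fpt}(\varepsilon)=\lim_q q^{-1}\min\{m:\varepsilon^m\in\mathfrak n^{[q]}\}$ is the $F$-pure threshold. It is at most $(\dim S)/N$ when $\varepsilon\in\mathfrak n^N$.

In (3), an error $O(1/q)$ with a constant depending on the ring is due to Monsky [Mo], and uniform constants in families of finite type appear in [Sm]. What is new is that the constant depends only on the multiplicity.

The orders of magnitude in Theorems A, B(d), C(1) and C(2) are optimal. Indeed, $k[[x,y,t]]/(xy+t^N)$ has Hilbert–Kunz multiplicity $2-1/N$, while $k[[x,y,t]]/(xy)$ has Hilbert–Kunz multiplicity $2$ (Conca; see [PS, Example 4.1]). I do not claim that the constants are optimal.

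### Method

Section 3 proves an estimate for monic polynomials in which a splitting algebra replaces the discriminant. Section 4 expresses an arbitrary Hilbert–Kunz multiplicity through that of a hypersurface, the Chow form. It then shows that the Chow form of a nearby module is close to a divisor of the original Chow form. Sections 5–7 deduce the theorems.

## 2. Standard facts

We set $\dim0=-\infty$. The notation $e_d(\mathfrak q,M)$ is also used for an ideal $\mathfrak q\subseteq\mathfrak m$ such that $M/\mathfrak qM$ has finite length.

Both $e_d$ and $h_d$ are additive on short exact sequences and vanish on modules of dimension less than $d$. Hence both satisfy the associativity formula. Moreover
$$e_d(J,M)/d!\le h_d(J,M)\le e_d(J,M).\tag{2.1}$$
See [Ma, §14], [Mo] and [Hu].

Let $u=u_1,\dots,u_n$ be a sequence in $\mathfrak m$ with $\ell(Y/uY)<\infty$, and put $\chi(u;Y)=\sum_i(-1)^i\ell(H_i(u;Y))$. We use two theorems of Serre ([Se, Ch. IV and its Appendix II], [BH, §4.7]).

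* **(K1)** $\chi(u;Y)=e_n((u),Y)$.
* **(K2)** $\chi(u;Y)\le\ell(Y/uY)$, with equality if and only if $H_1(u;Y)=0$.

Passing from $R$ to the completion of $R[X]_{\mathfrak mR[X]}$ preserves lengths, dimensions, multiplicities, closeness, regularity and the Cohen–Macaulay property. It also commutes with Koszul homology. This is how we reduce to complete rings with infinite residue field.

The last assertion of the next lemma is a module version of the semicontinuity in [ST].

**Lemma 2.1.** *Let $R$ have infinite residue field, let $\dim M=d\ge1$, and let $\mathfrak m^a\subseteq J$. Choose $\mathfrak q=(x_1,\dots,x_d)\subseteq J$ and $b\ge0$ with $J^{b+1}\subseteq\mathfrak qJ^b+\operatorname{ann}M$. Let $M'$ be $N$-close to $M$, where $N>a(b+1)$. Then:*

1. *$M'/\mathfrak qM'$ has finite length, $\dim M'\le d$, and $e_d(J,M')=e_d(\mathfrak q,M')$.*
2. *$M'/\mathfrak q^nM'\cong M/\mathfrak q^nM$ for $n=\lfloor N/a\rfloor-b$.*
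3. *If $N$ exceeds a bound independent of $M'$, then $e_d(J,M')\le e_d(J,M)$.*

*Proof.* Closeness gives $J^{b+1}M'\subseteq\mathfrak qJ^bM'+\mathfrak m^NM'$, and $\mathfrak m^N\subseteq\mathfrak mJ^{b+1}$. By Nakayama's lemma $J^{b+1}M'=\mathfrak qJ^bM'$, which gives (1).

It follows that $\mathfrak m^NM'\subseteq J^{n+b}M'\subseteq\mathfrak q^nM'$. The same holds for $M$, which gives (2).

By Lech's limit formula [Ma, Theorem 14.12], we can choose $u$ with
$$\ell(M/(x_1^u,\dots,x_d^u)M)<(e_d(J,M)+1)u^d.$$
For large $N$, (2) shows that this length is the same for $M'$. For $M'$ it is at least $u^de_d(\mathfrak q,M')$. Since multiplicities are integers, (3) follows. ∎

## 3. An estimate for monic polynomials

In this section $k$ is a field of characteristic $p$, $B$ is a finite-dimensional commutative $k$-algebra, and $q$ is a power of $p$. For a finite-dimensional $B[z]$-module $U$ put
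$$\nu(U)=\dim_kU/z^qU.$$
For monic $F\in B[z]$ write $\nu(F)=\nu(B[z]/(F))$.

If $\gamma$ is an endomorphism of a finite-dimensional vector space $Y$, then
$$\dim_k(\ker\gamma\cap\gamma^{j-1}Y)=\dim_k\gamma^{j-1}Y/\gamma^jY,\quad\text{and this number is nonincreasing in }j.\tag{3.1}$$

**Lemma 3.1.** *Let $F\in B[z]$ be monic of degree $r\ge1$, and let $0\to U\to W\to B[z]/(F)\to0$ be an exact sequence of finite-dimensional $B[z]$-modules. Then*
$$(1-1/q)^r\bigl(\nu(U)+\nu(F)\bigr)\le\nu(W)\le\nu(U)+\nu(F).$$

*Proof.* The upper bound follows from right exactness of the tensor product.

For the lower bound, suppose first that $F=z-\alpha$. Put $\gamma=z-\alpha$ and $Y=U/z^qU$. Lift $1\in B[z]/(F)=B$ to $\xi\in W$, so that $\gamma\xi\in U$. The snake lemma for multiplication by $z^q$ gives
$$\nu(W)=\nu(U)+\nu(F)-\dim_k\operatorname{im}\partial,$$
where $\partial:(0:_B\alpha^q)\to Y$ sends $u$ to the class of $z^qu\xi$.

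If $\alpha^qu=0$, then $\gamma^q=z^q-\alpha^q$ gives
$$z^qu\xi=\gamma^{q-1}(u\gamma\xi)\in\gamma^{q-1}U,\qquad \gamma(z^qu\xi)=z^q(u\gamma\xi)\in z^qU.$$
Thus $\operatorname{im}\partial\subseteq\ker(\gamma|_Y)\cap\gamma^{q-1}Y$. By (3.1) this space has dimension at most $(\dim_kY)/q$. Hence
$$\nu(W)\ge(1-1/q)\nu(U)+\nu(F).\tag{3.2}$$

In general let $B'$ be the universal splitting algebra of $F$. It is generated over $B$ by $\alpha_1,\dots,\alpha_r$, subject to $F=\prod_i(z-\alpha_i)$. It is obtained by adjoining a root of $F$, then a root of $F/(z-\alpha_1)$, and so on. So $B'$ is free of rank $r!$ over $B$, and free of rank $(r-1)!$ over $B[z]/(F)$ via $z\mapsto\alpha_1$. By symmetry, for every $i$,
$$\nu\bigl(B'[z]/(z-\alpha_i)\bigr)=(r-1)!\,\nu(F).$$
There is a filtration from $U\otimes_BB'$ to $W\otimes_BB'$ whose successive quotients are the $r$ modules $B'[z]/(z-\alpha_i)$. Applying (3.2) over $B'$ at each step gives
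$$r!\,\nu(W)\ge(1-1/q)^r\bigl(r!\,\nu(U)+r(r-1)!\,\nu(F)\bigr).\qquad∎$$

Apply the lemma to the sequences $0\to B[z]/(F^j)\to B[z]/(F^{j+1})\to B[z]/(F)\to0$. Induction gives $\nu(F^j)\ge\nu(F)\sum_{i=1}^j(1-1/q)^{ri}$. Since $(1-1/q)^{ri}\ge1-ri/q$, we obtain
$$\Bigl(j-\frac{rj(j+1)}{2q}\Bigr)\nu(F)\le\nu(F^j)\le j\,\nu(F).\tag{3.3}$$

The concave function $j\mapsto\nu(F^j)$ is familiar from the work of Monsky and Teixeira and from [BST]. The point of (3.3) is that its deviation from linearity is controlled by $\deg F$ alone.

**Lemma 3.2.** *Let $F,\varepsilon$ be commuting endomorphisms of a finite-dimensional vector space $T$, with $\varepsilon^m=0$ and $m\ge1$. Then*
$$\dim_kT/(F+\varepsilon)T\ge\dim_kF^{m-1}T/F^mT.$$

*Proof.* Choose $v_1,\dots,v_n$ such that the vectors $F^{m-1}v_i$ form a basis of $\ker F\cap F^{m-1}T$. For an indeterminate $\tau$ put
$$u_i=\sum_{j=0}^{m-1}(-\tau\varepsilon)^jF^{m-1-j}v_i\in T[\tau].$$
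Then $(F+\tau\varepsilon)u_i=(F^m-(-\tau\varepsilon)^m)v_i=0$. The $u_i$ are linearly independent over $k(\tau)$, because their values at $\tau=0$ are independent. So $F+\tau\varepsilon$ has rank at most $\dim_kT-n$ over $k(\tau)$. Setting $\tau=1$ cannot increase the rank. Now apply (3.1). ∎

**Proposition 3.3.** *Let $T=B[z]/(z^q)$, and let $F\in B[z]$ be monic of degree $r\ge1$. If $G\in T$ satisfies $(G-F)^m=0$ in $T$, with $m\ge1$, then*
$$\dim_kT/GT\ge\Bigl(1-\frac{2rm}{q}\Bigr)\dim_kT/FT.$$

*Proof.* Put $\lambda_j=\dim_kT/F^jT=\nu(F^j)$. Lemma 3.2, (3.1) and (3.3) give, in that order,
$$\dim_kT/GT\ \ge\ \lambda_m-\lambda_{m-1}\ \ge\ \frac{\lambda_{2m-1}-\lambda_{m-1}}m\ \ge\ \Bigl(1-\frac{r(2m-1)}q\Bigr)\lambda_1.\qquad∎$$

## 4. Chow forms

Let $A=k[[x_1,\dots,x_d]]$, where $\operatorname{char}k=p$ and $d\ge1$. Write $\mathfrak a$ for its maximal ideal and $K$ for its fraction field. Put
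$$P=A[t_1,\dots,t_s,z],\qquad I=\mathfrak aP+(t_1,\dots,t_s)^2+(z),\qquad B_q=A[t]/\bigl(\mathfrak aA[t]+(t)^2\bigr)^{[q]}.$$
Then $P/I^{[q]}=B_q[z]/(z^q)$ and $\dim_kB_q=(s+1)q^{d+s}$. Unless stated otherwise, "monic" and "degree" refer to the variable $z$.

For monic $G\in P$ define
$$\nu_q(G)=\dim_kP/(G,I^{[q]}),\qquad E(G)=\lim_{q\to\infty}\frac{\nu_q(G)}{q^{d+s}},\qquad \Phi(G)=E(G)-s\deg G.$$
The limit exists, being $h_{d+s}(I,P/(G))$ computed over the localization of $P$ at $(\mathfrak a,t,z)$. By additivity, $E$ and $\Phi$ take products to sums. Also $0\le E(G)\le(s+1)\deg G$.

**Proposition 4.1.** *Let $F,G\in P$ be monic of the same degree $r$, and suppose $F-G\in\mathfrak a^nP$ with $n\ge1$. Then*
$$|\Phi(F)-\Phi(G)|\le 2d(s+1)r^2/n.$$

*Proof.* The case $r=0$ is trivial. Since $\mathfrak a^{dq}\subseteq\mathfrak a^{[q]}$, Proposition 3.3 applies with $B=B_q$ and $m=\lceil dq/n\rceil$. Letting $q\to\infty$ gives
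$$E(F)-E(G)\le(2rd/n)E(F)\le2d(s+1)r^2/n.$$
Now exchange $F$ and $G$. ∎

By an *$A[y]$-module* we mean an $A[y_1,\dots,y_s]$-module that is finite over $A$. If $M$ is such a module, of rank $r$ over $A$, its **Chow form** is
$$F_M=\det\Bigl(z-\sum_it_iy_i\ \Big|\ M\otimes_AK(t)\Bigr).$$
It is monic of degree $r$, homogeneous in $(t,z)$, and multiplicative on short exact sequences.

The $y_i$ can be simultaneously triangularized over $\overline K$, with eigenvalues integral over $A$. So the coefficients of $F_M$ lie in $K$ and are integral over $A$. Since $A$ is normal, $F_M\in P$.

**Proposition 4.2.** *For every $A[y]$-module $M$,*
$$\lim_{q\to\infty}q^{-d}\dim_kM/(x,y)^{[q]}M=\Phi(F_M).$$

*Proof.* Let $r=\operatorname{rank}M$ and $M^*=\operatorname{Hom}_A(M,A)$. Make $L=M^*\otimes_AA[t]$ a $P$-module by letting $z$ act as $\sum t_iy_i$. We compute $\lim q^{-d-s}\dim_kL/I^{[q]}L$ in two ways.

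*First computation.* The module $L$ is torsion-free over $A[t]$, and $z$ has characteristic polynomial $F_{M^*}=F_M$ on $L\otimes K(t)$. So $F_M$ kills $L$. The minimal primes of $(F_M)$ in the UFD $P$ are generated by the monic irreducible factors $G$ of $F_M$. We have $P_{(G)}=K(t)[z]_{(G)}$, so the length of $L_{(G)}$ is the exponent of $G$ in $F_M$. The same is true for $P/(F_M)$. The associativity formula gives
$$\lim_{q\to\infty}q^{-d-s}\dim_kL/I^{[q]}L=E(F_M).\tag{4.1}$$

*Second computation.* Put $\bar A=A/\mathfrak a^{[q]}$ and $U=M^*\otimes_A\bar A$. Then $L/I^{[q]}L$ is the cokernel of $z^q=\sum t_i^qy_i^q$ on
$$U\otimes_k k[t]/((t)^2)^{[q]}.$$
The second factor is free of rank $q^s$ over its subalgebra with basis $1,t_1^q,\dots,t_s^q$, in which all $t_i^qt_j^q$ vanish. Therefore the rank of $z^q$ is $q^s$ times the rank of the map $U\to U^s$, $u\mapsto(y_i^qu)_i$. It follows that
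$$\dim_kL/I^{[q]}L=q^s\bigl(s\dim_kU+\dim_k(0:_U(y)^{[q]})\bigr).\tag{4.2}$$

Consider the natural $A[y]$-linear map $\theta:U\to U'=\operatorname{Hom}_A(M,\bar A)$. Since $\bar A$ is Artinian Gorenstein,
$$\dim_k(0:_{U'}(y)^{[q]})=\dim_kM/(x,y)^{[q]}M.\tag{4.3}$$

The map $\theta$ is an isomorphism if $M$ is free over $A$. In general, choose $0\ne\Delta\in A$ such that multiplication by $\Delta$ on $M$ factors $A$-linearly through a finite free module. By naturality, $\Delta$ kills $\ker\theta$ and $\operatorname{coker}\theta$.

For some $\mu$ independent of $q$, the module $U$ is a quotient of $\bar A^\mu$ and $U'$ is a submodule of $\bar A^\mu$. An endomorphism of a finite-dimensional space has kernel and cokernel of equal dimension. So the kernel and cokernel of $\Delta$, on both $U$ and $U'$, have dimension at most $\mu\dim_k\bar A/\Delta\bar A=O(q^{d-1})$. The same bound then holds for $\ker\theta$ and $\operatorname{coker}\theta$.

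Consequently $\dim_k(0:_U(y)^{[q]})$ differs from (4.3) by $O(q^{d-1})$. Finally $q^{-d}\dim_kU\to r$. Comparing (4.1) and (4.2) proves the proposition. ∎

**Proposition 4.3.** *Let $M$ be an $A[y]$-module of rank $r\ge1$. There are integers $n_0>w\ge0$ with the following property. If $n\ge n_0$ and $M'$ is an $A[y]$-module with $M'/\mathfrak a^nM'\cong M/\mathfrak a^nM$, then $F_M$ has a monic divisor $H$ in $P$ such that*
$$\deg H=\deg F_{M'},\qquad F_{M'}-H\in\mathfrak a^{\lceil(n-w)/r\rceil}P.$$

*Proof.* Write $F=F_M$, $F'=F_{M'}$ and $r'=\deg F'$. The $\mathfrak a$-adic order on $A[t]$ defines a valuation $v$ on $K(t)$. Extend it to an algebraic closure $\Omega$, with value group $\mathbb Q$. Extend it to $\Omega[z]$ by taking the minimum over the coefficients.

*Step 1: $F'$ nearly divides $F$.* Regard $M[t]$ as a $P$-module with $z$ acting as $\sum t_iy_i$, and let $\mathfrak f\subseteq P$ be its zeroth Fitting ideal. Define $\mathfrak f'$ in the same way from $M'$.

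Over $K[t,z]$, the module $M[t]\otimes_AK$ is presented by the square matrix $z-\sum t_iy_i$. Hence $\mathfrak fK[t,z]=FK[t,z]$, and $\Delta F\in\mathfrak f$ for some $0\ne\Delta\in A$. Put $w=v(\Delta)$.

Similarly $\mathfrak f'\subseteq F'K[t,z]\cap P=F'P$, where the equality holds because $F'$ is monic. Fitting ideals commute with base change, so $\mathfrak f+\mathfrak a^nP=\mathfrak f'+\mathfrak a^nP$. Therefore
$$\Delta F\in F'P+\mathfrak a^nP.$$

Divide with remainder: $F=F'G+D$ with $\deg D<r'$. Taking remainders modulo $F'$ is $A$-linear, so $\Delta D\in\mathfrak a^nP$. Thus $v(D)\ge\eta:=n-w$.

Assume $\eta>0$. Then $D\ne F$, so $r'\le r$. Hence $\widetilde F=F'G$ is monic of degree $r$, and $v(F-\widetilde F)\ge\eta$.

*Step 2: matching the roots.* All roots of $F$ and $\widetilde F$ in $\Omega$ have nonnegative valuation. Let $\rho$ be rational with $0\le\rho<\eta/r$. Choose $\pi\in\Omega$ with $v(\pi)=\rho$, and let $c\in\Omega$ satisfy $v(c)\ge0$. Then
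$$v\bigl(F(c+\pi z)\bigr)\le r\rho<\eta\le v\bigl(F(c+\pi z)-\widetilde F(c+\pi z)\bigr).$$
For a nonzero polynomial, the number of roots with $v\ge0$ is the largest index at which a coefficient has minimal valuation. So $F$ and $\widetilde F$ have the same number of roots, counted with multiplicity, in each disc $\{\alpha:v(\alpha-c)\ge\rho\}$.

These discs partition the valuation ring. Hence the roots of $F$ and $\widetilde F$ can be matched so that all differences have valuation at least $\rho$. There are only finitely many matchings, so one of them has all differences of valuation at least $\eta/r$.

Let $H=\prod(z-\alpha)$, where $\alpha$ runs over the $r'$ roots of $F$ matched with the roots of $F'$. Then $v(F'-H)\ge\eta/r$.

*Step 3: $H$ lies in $P$.* Let $\Lambda\subset P$ consist of the polynomials of total degree at most $r$ in $(t,z)$. It is a finite free $A$-module, so it is complete for $v$ and therefore closed in $\Omega[z]$.

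The polynomial $F$ has finitely many monic divisors in $\Omega[z]$. For each such divisor $H_0\notin\Lambda$, the numbers $v(Q-H_0)$ with $Q\in\Lambda$ are bounded above. Choose $n_0>w$ so that $(n_0-w)/r$ exceeds all these bounds. Since $F'\in\Lambda$, we get $H\in\Lambda$ whenever $n\ge n_0$. As $H$ is monic, it then divides $F$ in $P$. ∎

## 5. Proof of Theorem A

We may assume that $R$ is complete, with an infinite coefficient field $k$. Choose $\mathfrak q=(x_1,\dots,x_d)$ and $b$ as in Lemma 2.1. This gives a map $A=k[[x_1,\dots,x_d]]\to R$. Let $y_1,\dots,y_s$ act through generators of $J$.

Let $N$ be large, and let $Y$ be $M$, $M'$, or $R/\mathfrak p$ with $\mathfrak p\in\operatorname{Supp}M$. In each case $Y/\mathfrak qY$ has finite length and $e_d(J,Y)=e_d(\mathfrak q,Y)$. Hence $Y$ is finite over $A$ [Ma, Theorem 8.4], of rank $e_d(J,Y)$. Together with Proposition 4.2 this gives
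$$e_d(J,Y)=\deg F_Y,\qquad h_d(J,Y)=\Phi(F_Y).\tag{5.1}$$

We claim that every monic divisor $G\in P$ of $F_M$ satisfies
$$(\deg G)/d!\le\Phi(G)\le\deg G.\tag{5.2}$$
By additivity we may assume that $G$ is irreducible. A prime filtration of $M$ shows that $G$ divides $F_{R/\mathfrak p}$ for some $\mathfrak p\in\operatorname{Supp}M$ with $\dim R/\mathfrak p=d$.

The ring $(R/\mathfrak p)\otimes_AK(t)$ is a finite field extension of $K(t)$. The characteristic polynomial of an element of such an extension is a power of its minimal polynomial. So $F_{R/\mathfrak p}$ is a power of $G$. Now (5.2) follows from (5.1) and (2.1) applied to $R/\mathfrak p$.

Put $r=e(J,M)$ and $n=\lfloor N/a\rfloor-b$, and take $w,n_0$ from Proposition 4.3. Choose $N_0>a(b+1)$ so that $N\ge N_0$ implies $n\ge n_0$ and $n-w\ge N/(2a)$.

By Lemma 2.1(2) and Proposition 4.3, there is a factorization $F_M=HG$ into monic polynomials with $\deg H=e_d(J,M')$ and $F_{M'}-H\in\mathfrak a^{\lceil(n-w)/r\rceil}P$. In particular $\delta=\deg G\ge0$. By (5.1),
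$$h_d(J,M)-h_d(J,M')=\Phi(G)+\bigl(\Phi(H)-\Phi(F_{M'})\bigr).$$
The first term lies in $[\delta/d!,\delta]$ by (5.2). By Proposition 4.1, the second has absolute value at most
$$\frac{2d(s+1)r^3}{n-w}\le\frac{4ad(s+1)r^3}{N}=\frac CN.\qquad∎$$

## 6. Proof of Theorem B

Write $L_g=M/gM$. If $g\equiv f\pmod{\mathfrak m^N}$, then $L_g$ is $N$-close to $L_f$.

**Lemma 6.1.** *There are integers $\chi\ge0$ and $N_1\ge1$ such that every $g\equiv f\pmod{\mathfrak m^{N_1}}$ satisfies $\dim L_g\le d$ and*
$$\chi\le e_d(J,L_g)\le e_d(J,L_f).$$
*The first inequality is an equality if and only if $\dim H_1(g;M)<d$.*

*Proof.* We may assume that the residue field is infinite. Apply Lemma 2.1 to $L_f$, obtaining $\mathfrak q=(x_1,\dots,x_d)$. For large $N_1$ it gives $\dim L_g\le d$, the second inequality, and $e_d(J,L_g)=e_d(\mathfrak q,L_g)$.

The ideal $\mathfrak b=(f,x)+\operatorname{ann}M$ is $\mathfrak m$-primary. Enlarge $N_1$ so that $\mathfrak m^{N_1}\subseteq\mathfrak m\mathfrak b$. By Nakayama's lemma, $(g,x)+\operatorname{ann}M=\mathfrak b$. By (K1), the nonnegative integer $\chi:=\chi(g,x;M)$ is therefore independent of $g$.

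The Koszul complex on $g,x$ is the total complex of a double complex. Its spectral sequence, (K1) and the associativity formula give
$$\chi=\sum_i(-1)^i\chi(x;H_i(g;M))=\sum_{\mathfrak p}\chi(g;M_{\mathfrak p})\,e_d(\mathfrak q,R/\mathfrak p).$$
Here $\mathfrak p$ runs over the primes in $\operatorname{Supp}L_g$ with $\dim R/\mathfrak p=d$. On the other hand,
$$e_d(J,L_g)=\sum_{\mathfrak p}\ell(M_{\mathfrak p}/gM_{\mathfrak p})\,e_d(\mathfrak q,R/\mathfrak p).$$
By (K2) we have $\chi\le e_d(J,L_g)$, with equality exactly when $H_1(g;M)_{\mathfrak p}=0$ for all these $\mathfrak p$. Since $\operatorname{Supp}H_1(g;M)\subseteq\operatorname{Supp}L_g$, this means $\dim H_1(g;M)<d$. ∎

**Suppose (a) holds.** Then $\chi=e_d(J,L_f)>0$. So all $g$ near $f$ satisfy $e_d(J,L_g)=e_d(J,L_f)$, and in particular $\dim L_g=d$. This proves (b). In characteristic $p$, Theorem A with $\delta=0$ gives (d), and (d) implies (c).

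**Suppose (a) fails.** Then $\chi<e_d(J,L_f)$. We show that (b) fails and, in characteristic $p$, that (c) fails.

Let $N\ge N_1$. As in [QT], we perturb $f$ to a filter regular sequence. By Davis's form of prime avoidance [Ka, Theorem 124], the coset $f_i+\mathfrak m^N$ is not contained in a finite union of nonmaximal primes. So we can successively choose $g_i\in f_i+\mathfrak m^N$ outside the nonmaximal associated primes of $M/(g_1,\dots,g_{i-1})M$.

Then $H_1(g;M)$ has finite length. Since $d\ge1$, Lemma 6.1 gives $e_d(J,L_g)=\chi$.

*Case $\chi>0$.* Here $\dim L_g=d$ and $e(J,L_g)\le e(J,L_f)-1$. In characteristic $p$ and for large $N$, Theorem A gives
$$e_{HK}(J,L_g)\le e_{HK}(J,L_f)-1/d!+C/N.$$
Since $N$ is arbitrarily large, (b) and (c) fail.

*Case $\chi=0$.* Here $\dim L_g<d$. Pass from $f$ to $g$ by changing one entry at a time. Among the sequences obtained there are two consecutive ones, $g'$ and $g''$, with $\dim L_{g'}=d>\dim L_{g''}$. They differ in one entry by some $\varepsilon\in\mathfrak m^N$.

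Put $Y=L_{g'}$. Then $Y/\varepsilon Y$ is a quotient of $L_{g''}$, and for $n\ge N$,
$$\ell\bigl(Y/(\varepsilon Y+\mathfrak m^nY)\bigr)\ge\ell(Y/\mathfrak m^nY)-\ell(Y/\mathfrak m^{n-N}Y).$$
The right side has leading term $Ne(Y)n^{d-1}/(d-1)!$. Thus $\dim L_{g''}=d-1$ and $e(J,L_{g''})\ge e(L_{g''})\ge N$. In characteristic $p$, (2.1) gives $e_{HK}(J,L_{g''})\ge N/(d-1)!$. So both multiplicities are unbounded near $f$, and (b) and (c) fail. ∎

Cox-Steib [CS, §5.2] also asks about Taylor's $s$-multiplicity. For $\mathfrak m$-primary ideals $\mathfrak c,J$ and a real parameter $\sigma>0$, it equals
$$\psi_g(\sigma)=\lim_{q\to\infty}q^{-d}\,\ell\bigl(L_g/(\mathfrak c^{\lceil\sigma q\rceil}+J^{[q]})L_g\bigr)$$
up to a factor depending only on $\sigma$ and $d=\dim L_g$. Taylor [Ta] proved that this limit exists and is continuous in $\sigma$.

**Corollary 6.2.** *In characteristic $p$, condition* (a) *implies that $g\mapsto\psi_g(\sigma)$ is continuous at $f$ for every $\sigma>0$.*

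*Proof.* Let $\mathfrak c$ have $\mu$ generators. For $u\ge1$ we have $\mathfrak c^{(u+\mu)q}\subseteq(\mathfrak c^u)^{[q]}\subseteq\mathfrak c^{uq}$. So for $g$ near $f$ and any power $q_0$ of $p$,
$$\psi_g(u/q_0)\le q_0^{-d}e_{HK}(\mathfrak c^u+J^{[q_0]},L_g)\le\psi_g((u+\mu)/q_0).$$
The middle term is continuous at $f$ by Theorem B, and $\psi_g$ is nondecreasing. For large $q_0$ it follows that
$$\psi_f\Bigl(\frac{\lfloor\sigma q_0\rfloor-\mu}{q_0}\Bigr)\le\liminf_{g\to f}\psi_g(\sigma)\le\limsup_{g\to f}\psi_g(\sigma)\le\psi_f\Bigl(\frac{\lceil\sigma q_0\rceil+\mu}{q_0}\Bigr).$$
Let $q_0\to\infty$. ∎

## 7. Proof of Theorem C

### Part (1)

We may assume that $S=k[[x_1,\dots,x_d,z]]$ with $k$ infinite. After a linear change of coordinates, Weierstrass preparation gives $f=uF$, where $u$ is a unit and $F$ is monic in $z$ of degree $\operatorname{ord}f\le r$.

Apply Proposition 3.3 with $T=S/\mathfrak n^{[q]}$, with $G=u^{-1}g$, and with the least $m$ such that $(f-g)^m\in\mathfrak n^{[q]}$. Letting $q\to\infty$ gives
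$$e_{HK}(S/(g))\ge\bigl(1-2r\operatorname{fpt}(f-g)\bigr)e_{HK}(S/(f)).$$
Now use $e_{HK}(S/(f))\le r$, and exchange $f$ and $g$. ∎

### Part (2)

We may assume that both rings are complete. Choose a surjection onto $R$ from a power series ring $(S,\mathfrak n)$ over a field $k$.

The composite $S\to R/\mathfrak m^N\cong R'/\mathfrak m'^N$ lifts to $R'$, because $k$ is formally smooth over $\mathbb F_p$ [Ma, Theorem 26.9]. The lift is surjective because $N\ge2$. So $R$ and $R'$ are $N$-close $S$-modules. After extending $S$, we may assume that $k$ is infinite.

Choose $\mathfrak q=(x_1,\dots,x_d)\subseteq\mathfrak n$ generating a minimal reduction of $\mathfrak m$. Then $\ell(R/\mathfrak qR)=e$. Hence $\mathfrak n^eR\subseteq\mathfrak qR$, and $\mathfrak nR=(x,y_1,\dots,y_s)R$ for some $y_i\in\mathfrak n$ with $s\le e-1$. Since $N>e$, Nakayama's lemma gives the same two statements for $R'$.

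It follows that $R/\mathfrak q^nR\cong R'/\mathfrak q^nR'$ for $n=\lfloor N/e\rfloor\ge N/(2e)$. Both rings are Cohen–Macaulay, so both are free over $A=k[[x]]$, of rank $e$. Their Chow forms can therefore be computed modulo $\mathfrak a^n$ on these isomorphic quotients, so $F_R-F_{R'}\in\mathfrak a^nP$. Propositions 4.1 and 4.2 give
$$|e_{HK}(R)-e_{HK}(R')|\le2d(s+1)e^2/n\le4de^4/N.\qquad∎$$

### Part (3)

We need one more lemma. It is suggested by Almkvist's theorem [Al] that the characteristic polynomial determines the class of a square matrix in the Grothendieck group of endomorphisms.

Use the notation of Section 3. For an $r\times r$ matrix $X$ over $B$, put $\nu(X)=\nu(\operatorname{coker}(z-X))$ and $F_X=\det(z-X)$.

**Lemma 7.1.** *If $B$ is local and the entries of $X$ lie in its maximal ideal, then*
$$|\nu(X)-\nu(F_X)|\le2r^2(r-1)(\dim_kB)/q.$$

*Proof.* First let $X$ be any $r\times r$ matrix over $B$, and let $X'=X+u\varphi$ for a column $u$ and a row $\varphi$. Put $\omega=\varphi\operatorname{adj}(z-X)$. Then $F_{X'}=F_X-\omega u$.

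The matrices
$$\begin{pmatrix}z-X&u\\0&F_{X'}\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}z-X'&u\\0&F_X\end{pmatrix}$$
are equivalent over $B[z]$. To pass from the first to the second, subtract the last column times $\varphi$ from the first block of columns. Then add $\omega$ times the first block of rows to the last row.

Their common cokernel is thus an extension as in Lemma 3.1 in two ways. Put $\beta=\nu(X)+\nu(F_{X'})$ and $\beta'=\nu(X')+\nu(F_X)$. The lemma gives $(1-r/q)\beta\le\beta'$ and $(1-r/q)\beta'\le\beta$. Both $\beta$ and $\beta'$ are at most $2r\dim_kB$. So replacing $X$ by $X'$ changes $\nu(X)-\nu(F_X)$ by at most $2r^2(\dim_kB)/q$.

Now let $X$ be as in the statement, and let $Z$ be a nilpotent Jordan block of size $r$. We reach $X+Z$ from $X$ by $r-1$ such steps. By Nakayama's lemma $X+Z$ has a cyclic vector, so $\nu(X+Z)=\nu(F_{X+Z})$. ∎

To prove (3), we may assume that $R$ is complete with infinite residue field. Let $x_1,\dots,x_d$ generate a minimal reduction of $J$. Then $R$ is free over $A=k[[x]]$ of rank $r=e(J,R)$, and $J=(x,y_1,\dots,y_s)$ with $s\le r-1$. Put $F=F_R$.

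Let $X$ be the matrix of $\sum t_iy_i$ on $R^*\otimes_AB_q$. Since $R$ is free, (4.2) and (4.3) give the exact formula
$$\nu(X)=q^s\bigl(srq^d+\ell(R/J^{[q]})\bigr).$$
By Lemma 7.1,
$$\left|sr+\frac{\ell(R/J^{[q]})}{q^d}-\frac{\nu_q(F)}{q^{d+s}}\right|\le\frac{2(s+1)r^2(r-1)}q.\tag{7.1}$$

Let $j$ be a power of $p$. Frobenius is flat on the regular ring $P$, so $\nu_{jq}(F^j)=j^{d+s+1}\nu_q(F)$. Apply (3.3) with $B_{jq}$ and $jq$ in place of $B$ and $q$. Dividing by $j(jq)^{d+s}$ and letting $j\to\infty$ gives
$$0\le E(F)-\frac{\nu_q(F)}{q^{d+s}}\le\frac r{2q}E(F)\le\frac{(s+1)r^2}{2q}.\tag{7.2}$$

By Proposition 4.2, $E(F)=sr+e_{HK}(J,R)$. Combining (7.1) and (7.2), we obtain
$$\left|\frac{\ell(R/J^{[q]})}{q^d}-e_{HK}(J,R)\right|\le\frac{2(s+1)r^3}q\le\frac{2r^4}q.\qquad∎$$
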